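\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Planar Graphs of Nearly Quadratic Size\\ That Cannot Be Drawn on Few Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct 3-vertex-connected planar graphs of maximum degree four, with $O(\ell^2\log\ell)$ vertices, that have no planar straight-line drawing with all vertices on $\ell$ lines. The smallest previous examples, due to Eppstein, have $\Theta(\ell^3)$ vertices. We also construct bipartite examples and 4-vertex-connected maximal planar examples with $\ell^{2+o(1)}$ vertices. For both classes this exponent is optimal, by a theorem of Felsner. In contrast, we show that Hamiltonian cubic planar graphs with $n$ vertices can be drawn on $O(n^{1/3})$ lines. With the recent proof of Barnette's conjecture, this implies that Eppstein's bound is optimal for the cubic bipartite 3-vertex-connected graphs that he considered.
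\end{abstract}

\section{Introduction}

One measure of the simplicity of a graph drawing is the number of lines needed to cover its vertices. All drawings in this paper are planar and have straight edges. We say that a graph can be \emph{drawn on $\ell$ lines} if it has a drawing whose vertices lie in the union of $\ell$ lines. The lines may be chosen freely, and edges need not follow them. Two lines are already enough for trees, outerplanar graphs, and grids (see~\cite{Epp}), so it is natural to ask how large a planar graph must be before $\ell$ lines can fail.

Earlier work on this question includes the following.
\begin{itemize}
\item Ravsky and Verbitsky~\cite{RV} and Chaplick et al.~\cite{CFL} used triangulations without long dual cycles to obtain $n$-vertex graphs that need roughly $n^{0.01}$ lines.
\item Eppstein~\cite{Epp} constructed cubic bipartite 3-vertex-connected planar graphs with $O(\ell^3)$ vertices that cannot be drawn on $\ell$ lines. He asked whether any planar graphs of asymptotically smaller size have this property. To our knowledge, his is the best published bound.
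\item Felsner~\cite{Fel} proved that every 4-vertex-connected maximal planar graph with $n$ vertices can be drawn on at most $\sqrt{2n}$ lines. He also observed that Eppstein's examples give an $\Omega(n^{1/3})$ lower bound for this class.
\item Biedl, Felsner, Meijer, and Wolff~\cite{BFMW} proved that it is NP-hard to test whether two lines suffice. They showed that the optimal number of lines for complete planar 3-trees is logarithmic, and gave a logarithmic lower bound for 2-trees.
\end{itemize}

We improve the lower bound in two ways. First, we answer Eppstein's question, raising the worst-case number of lines from $\Omega(n^{1/3})$ to $\Omega(\sqrt{n/\log n})$.

\begin{theorem}\label{thm:main}
For every $\ell\ge2$ there is a 3-vertex-connected planar graph of maximum degree four, with $O(\ell^2\log\ell)$ vertices, that cannot be drawn on $\ell$ lines.
\end{theorem}

These graphs have many separating triangles, so Felsner's theorem does not apply to them. Our second improvement reaches the same exponent without separating triangles.

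\begin{theorem}\label{thm:bip}
For every $\ell\ge2$ there are a 3-vertex-connected bipartite planar graph and a 4-vertex-connected maximal planar graph, each with $\ell^2\,2^{O(\sqrt{\log\ell})}$ vertices, that cannot be drawn on $\ell$ lines. Conversely, every bipartite planar graph or 4-vertex-connected maximal planar graph that cannot be drawn on $\ell$ lines has $\Omega(\ell^2)$ vertices.
\end{theorem}

The converse comes from Felsner's theorem. Thus the worst-case number of lines for both classes is $n^{1/2-o(1)}$. Unlike Eppstein's graphs, ours are not cubic. Our last theorem explains why one of his hypotheses had to be dropped.

\begin{theorem}\label{thm:cubic}
Every Hamiltonian planar graph with $n$ vertices and maximum degree three can be drawn on $O(n^{1/3})$ lines.
\end{theorem}

Barnette's conjecture states that every cubic bipartite 3-vertex-connected planar graph is Hamiltonian. A proof appeared in a recent preprint~\cite{OAI}, and Li~\cite{Li} has given an exposition of it. We rely on that proof only for the following immediate consequence.

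\begin{corollary}
A cubic bipartite 3-vertex-connected planar graph that cannot be drawn on $\ell$ lines has $\Omega(\ell^3)$ vertices.
\end{corollary}

\section{Counterexamples of nearly quadratic size}

\subsection{Overview}

We follow Eppstein's plan~\cite{Epp} of making disjoint parts of a graph compete for the at most $\binom{\ell}{2}$ crossings of the lines. Each of his parts consists of $\Theta(\ell)$ nested hexagons, and must surround at least one crossing. Each of ours has $O(\ell\log\ell)$ vertices, and must surround $\Omega(\ell)$ crossings.

Our parts are built from nested triangles, a familiar source of lower bounds in graph drawing~\cite{DLT}. We will show that a sufficiently deep nest of triangles surrounds as many crossings as there are lines through its innermost triangle. A drawing can avoid this cost only by sending few lines through the innermost triangle. But then the same argument applies to shallower nests placed inside that triangle, and we can afford several of those.

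Throughout the lower bound proofs, $\mathcal A$ is a finite set of lines covering the vertices of a drawing. For a simple polygon $P$, let $s(P)$ be the number of lines of $\mathcal A$ that meet the open interior of $P$. Let $c(P)$ be the number of unordered pairs of lines of $\mathcal A$ that cross in that interior. Over any family of polygons with disjoint interiors, the values of $c$ sum to at most $\binom{|\mathcal A|}{2}$.

A drawing of a plane graph is \emph{faithful} if it has the given embedding and outer face, up to reflection. By Whitney's theorem, a 3-vertex-connected planar graph has only one embedding on the sphere, up to reflection. Therefore, if such a plane graph has subgraphs bounded by cycles with disjoint interiors, every drawing is faithful on all but at most one of them. The possible exception is the one containing the face that is drawn as the outer face.

\subsection{Nested triangles with few surrounded crossings}

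\begin{lemma}\label{lem:cevian}
If each vertex of a triangle $T$ lies on a line of $\mathcal A$ that meets the interior of $T$, then $c(T)\ge s(T)$.
\end{lemma}

\begin{proof}
Choose one such line at each vertex. Each runs from its vertex to an interior point of the opposite edge, so the three lines are distinct and cross pairwise inside $T$.

Let $L$ be any other line of $\mathcal A$ meeting the interior of $T$. Both open halfplanes bounded by $L$ contain vertices of $T$, so one of them contains exactly one vertex $u$. The relative interior of the edge opposite $u$ lies in the other open halfplane. Hence $L$ crosses the line chosen at $u$, inside $T$. This gives $s(T)-3$ more crossing pairs.
\end{proof}

\begin{lemma}\label{lem:nest}
Let $T_1,\dots,T_r$ be triangles with vertices on the lines of $\mathcal A$, each contained in the interior of the previous one. If $s(T_1)<r$ and $s(T_r)\ge1$, then $c(T_1)\ge s(T_r)$.
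\end{lemma}

\begin{proof}
We have $r-1\ge s(T_1)\ge\dots\ge s(T_r)\ge1$, so $s(T_{i-1})=s(T_i)$ for some $i$. Every line of $\mathcal A$ that meets the interior of $T_{i-1}$ therefore meets the interior of $T_i$. This includes the lines through the vertices of $T_i$. By Lemma~\ref{lem:cevian},
$c(T_1)\ge c(T_i)\ge s(T_i)\ge s(T_r)$.
\end{proof}

We use two operations on a degree-three vertex $v$ of a plane graph.
\begin{itemize}
\item To \emph{truncate} $v$, replace it by a triangle with one corner on each of its three edges.
\item To \emph{wrap} $v$, truncate it and then put $v$ back inside the new triangle, adjacent to its corners.
\end{itemize}
Truncation preserves 3-vertex-connectivity, as does adding a vertex with three neighbors. Both operations preserve planarity, and neither changes the degree of any other existing vertex.

To \emph{expand $v$ to level $j$}, wrap it $3^{j+1}$ times. If $j=0$, stop. Otherwise, truncate $v$ and expand each of the three new vertices to level $j-1$. We call the subgraph that replaces $v$ a \emph{unit of level $j$}. The corners of the wrapping triangles have degree four and are never expanded, so these triangles survive all later operations. Thus a unit has $3^{j+1}$ nested triangles, and the innermost one surrounds either a single vertex or three units of level $j-1$ with disjoint interiors. Its number of vertices satisfies $n_0=10$ and $n_j=3^{j+2}+3n_{j-1}$, so
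\[
n_j=(9j+10)3^j .
\]

\begin{lemma}\label{lem:unit}
Let $T$ be the outer triangle of a faithful drawing of a unit of level $j$. If $s(T)<3^{j+1}$, then $c(T)\ge3^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $T'$ be the innermost of the $3^{j+1}$ nested triangles. It surrounds a vertex, so $s(T')\ge1$. If $s(T')\ge3^j$, as is always true for $j=0$, then Lemma~\ref{lem:nest} gives the result. Otherwise, fewer than $3^j$ lines meet the interior of each of the three units inside $T'$. By induction each of them surrounds at least $3^{j-1}$ crossing pairs, for a total of at least $3^j$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ell\ge3$. Choose $j$ with $3^j\le\ell<3^{j+1}$. Take the prism over an $\ell$-cycle, a cubic 3-vertex-connected plane graph, and expand each of its $2\ell$ vertices to level $j$. The result is planar and 3-vertex-connected, has maximum degree four, and has at most $2\ell^2(9\log_3\ell+10)$ vertices.

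Suppose that it is drawn on $\ell$ lines. At least $2\ell-1$ of the units of level $j$ are drawn faithfully, with disjoint interiors. As $\ell<3^{j+1}$, Lemma~\ref{lem:unit} applies to each of them. The number of crossing pairs is then at least
\[
(2\ell-1)3^j>\frac{(2\ell-1)\ell}{3}>\binom{\ell}{2},
\]
which is impossible.
\end{proof}

\section{Bipartite graphs}

Lemma~\ref{lem:cevian} has no analogue for quadrilaterals: a long thin rectangle can have its corners on two pairs of lines, one pair crossing near each short side, while many parallel lines pass between them. To recover a similar effect in a bipartite graph we use many two-edge paths with common ends. These form nested triangles with the segment between their ends, although that segment is not an edge. Such paths also appear in the lower bounds of Frati~\cite{Fra} and Biedl et al.~\cite{BFMW} for series-parallel graphs.

Fix an integer $k\ge2$. We define 2-vertex-connected bipartite plane graphs $H_i$, each bounded by a 4-cycle. Let $H_0=K_{2,3}$. For $i\ge1$, construct $H_i$ as follows.
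\begin{itemize}
\item Start with a triangle $az_0z_1$. For $t=0,\dots,6k-1$, add a vertex $z_{t+2}$ inside the triangle $az_tz_{t+1}$, adjacent to its three corners.
\item Replace each of the $12k+1$ edges not incident to $a$ by a \emph{bundle} of $2k^i+2$ two-edge paths with the same ends, embedded side by side. The middle vertices of these paths are the \emph{tips} of the bundle. The two middle paths bound its \emph{central quadrilateral}, and their tips are \emph{central}.
\item Fill each central quadrilateral with a copy of $H_{i-1}$, identifying the quadrilateral with the outer cycle of the copy.
\item The outer face is now a 4-cycle. Surround it by a new 4-cycle, joined to it by a matching.
\end{itemize}
After the second step, the vertices $z_t$ form one class of a bipartition. The last two steps preserve bipartiteness. The numbers of vertices satisfy $|H_i|\le13k\,|H_{i-1}|+O(k^{i+1})$, so
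\[
|H_i|=O(13^i k^{i+1})
\]
with an absolute implied constant.

For the next four lemmas, fix a faithful drawing of $H_i$ with $i\ge1$. Let $P$ be its outer quadrilateral and $D$ the open interior of $P$. Write $c=c(P)$, and assume that $s(P)<k^i$.

Because $P$ need not be convex, we work with pieces of lines, as in~\cite{Epp}. A \emph{cut} is a connected component of the intersection of $D$ with a line of $\mathcal A$. Removing a cut divides $D$ into two connected open sets, its \emph{sides}. A segment contained in $D$ meets at most one cut from each line, and if it meets a cut twice then it lies within that cut.

Choose a point $o\in D$ on no line of $\mathcal A$, so close to $a$ that every cut not containing $a$ has $a$ and $o$ on the same side. The \emph{far side} of a cut is the side that does not contain $o$. No far side contains $a$.

\begin{lemma}\label{lem:cuts}
\textup{(a)} If a side of a cut meets the interior of a simple polygon $Q\subset D$, then it contains a vertex of $Q$.
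\textup{(b)} The far sides of two disjoint cuts are nested or disjoint.
\end{lemma}

\begin{proof}
For (a), suppose that a side contains no vertex of $Q$. An edge of $Q$ entering that side would meet the cut twice without lying in it, so the side avoids the boundary of $Q$. The side is connected and has points arbitrarily close to $P$, so it lies outside $Q$.

For (b), take for each cut the side that does not contain the other cut. These two sides $U$ and $U'$ are disjoint, and each lies in the remaining side of the other cut. At least one of them, say $U$, avoids $o$ and is a far side. The other far side is either $U'$ or a superset of $U$.
\end{proof}

\begin{lemma}\label{lem:tip}
Let $x$ be a central tip of a bundle with ends $p$ and $q$. At most $c$ cuts have a side that contains $x$ but neither $p$ nor $q$.
\end{lemma}

\begin{proof}
Any such cut $\gamma$ meets the edges $xp$ and $xq$ at two distinct points $p'$ and $q'$ other than $x$. Its line $L$ has $x$ strictly on one side, and $p$ and $q$ weakly on the other. In particular, we may assume that $x$ is not on the line $pq$, as otherwise there are no such cuts.

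Order the tips of the bundle by the signed angle, in $(-\pi,\pi)$, that their edges to $p$ make with the ray from $p$ to $q$. Since the paths do not cross, the triangles $pyq$ formed by the tips $y$ on one side of the line $pq$ are nested, and grow with the absolute value of this angle. The bounded faces of the bundle lie between paths that are consecutive in this order. By faithfulness, this is therefore the order of the embedding or its reverse. As $x$ is central, there are at least $k^i$ tips $y$ for which the triangle $pyq$ contains $x$ in its interior.

Choose a line of $\mathcal A$ through each of these tips. A line through $y$ that misses the interior of $pyq$ also misses the tips of all smaller triangles. If all chosen lines were of this kind, they would be distinct, contradicting $s(P)<k^i$. So there are such a tip $y$ and a line $\lambda\in\mathcal A$ through $y$ that enters $pyq$ and hence meets the segment $pq$. We fix $y$ and $\lambda$ independently of $\gamma$.

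Because $x$ is a convex combination of $p$, $y$, and $q$, the point $y$ is strictly on the same side of $L$ as $x$. Thus $\lambda$ crosses $L$ at a point $w$ of the closed triangle $pyq$. If $w$ is in the closed triangle $pxq$, then it lies on the segment $p'q'\subset\gamma$. Otherwise it lies in the closed region bounded by the 4-cycle $pxqy$. In both cases $w\in D$. Different cuts $\gamma$ have different lines, because they all meet the edge $xp$. Each therefore contributes a different crossing pair to $c$.
\end{proof}

For a vertex $v\in D$, let $S(v)$ be the set of cuts whose far side contains $v$. Define
\[
f(v)=|S(v)|,\qquad d(u,v)=|S(u)\mathbin{\triangle}S(v)|.
\]
Every cut in $S(z_t)$ meets the edge $az_t$, so $f(z_t)\le s(P)$.

\begin{lemma}\label{lem:thick}
If a bundle has ends $p,q$ and central quadrilateral $Q$, then $d(p,q)\ge s(Q)-2c$.
\end{lemma}

\begin{proof}
At least $s(Q)$ cuts meet the interior of $Q$. By Lemma~\ref{lem:cuts}(a), both sides of each such cut contain vertices of $Q$. If the cut is not counted by $d(p,q)$, then one of its sides contains neither $p$ nor $q$, and so contains one of the two central tips. By Lemma~\ref{lem:tip}, this happens for at most $2c$ cuts.
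\end{proof}

\begin{lemma}\label{lem:step}
For each vertex $z=z_{t+2}$ there is a vertex $p\in\{z_t,z_{t+1}\}$ with
\[
f(z)\le f(p)-d(p,z)+4c.
\]
\end{lemma}

\begin{proof}
Let $\{p,q\}=\{z_t,z_{t+1}\}$, and let $x$ be a central tip of the bundle between them. The 4-cycle $apxq$ surrounds $z$, and $S(a)$ is empty. Hence $S(z)\subseteq S(p)\cup S(q)\cup S(x)$ by Lemma~\ref{lem:cuts}(a). Put
\[
X=(S(z)\cap S(p))\setminus S(q),\qquad Y=(S(z)\cap S(q))\setminus S(p).
\]
The far sides of a cut in $X$ and a cut in $Y$ share $z$, and neither contains the other. By Lemma~\ref{lem:cuts}(b), the two cuts cross. Thus $|X|\,|Y|\le c$, and after possibly exchanging $p$ and $q$ we have $|Y|\le c$.

Every cut in $S(z)\setminus S(p)$ belongs to $Y$ or to $S(x)\setminus(S(p)\cup S(q))$. The latter set has size at most $c$ by Lemma~\ref{lem:tip}. So $|S(z)\setminus S(p)|\le2c$, and the result follows from the identity
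$f(z)=f(p)-d(p,z)+2\,|S(z)\setminus S(p)|$.
\end{proof}

These estimates give an analogue of Lemma~\ref{lem:unit}.

\begin{lemma}\label{lem:H}
Let $P$ be the outer quadrilateral of a faithful drawing of $H_i$, where $i\ge0$. If $s(P)<k^i$, then $c(P)\ge k^{i-1}/20$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the hypothesis cannot hold, because $P$ surrounds a vertex. For $i\ge1$, let $\sigma=k^{i-1}$ and suppose that $c=c(P)<\sigma/20$.

Call a bundle \emph{thin} if its central quadrilateral $Q$ has $s(Q)<\sigma$. By induction, such a quadrilateral has $c(Q)\ge\sigma/(20k)$. The central quadrilaterals have disjoint interiors, so fewer than $k$ bundles are thin. By Lemma~\ref{lem:thick}, the ends of every other bundle satisfy $d(p,q)\ge\sigma-2c$.

For $0\le t\le3k$, let $F_t=\max\{f(z_{2t}),f(z_{2t+1})\}$. Two applications of Lemma~\ref{lem:step} always give $F_{t+1}\le F_t+8c$. These applications involve only the four bundles joining $z_{2t+2}$ and $z_{2t+3}$ to vertices of smaller index. If none of the four is thin, then, since $\sigma>6c$, they give
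\[
F_{t+1}\le F_t-(\sigma-6c).
\]
Different steps involve different bundles, so this stronger inequality holds for at least $2k$ of the $3k$ steps. Therefore
\[
F_{3k}\le F_0-2k(\sigma-6c)+8kc=F_0-k(2\sigma-20c)<F_0-k\sigma .
\]
But $F_0\le s(P)<k\sigma$, so $F_{3k}$ would be negative, a contradiction.
\end{proof}

To force most copies of $H_i$ to be drawn faithfully, we use a routine augmentation.

\begin{lemma}\label{lem:augment}
Every 2-vertex-connected bipartite plane graph $H$ extends, with its embedding, to a 3-vertex-connected bipartite plane graph, and then to a 4-vertex-connected maximal plane graph. Both have $O(|H|)$ vertices.
\end{lemma}

\begin{proof}
Inside each face, including the outer one, place a copy of its boundary cycle and join corresponding vertices. The result is plane and bipartite, and has linear size.

Consider deleting two vertices. If at most one belongs to $H$, then the rest of $H$ is connected, and every remaining new vertex reaches it directly or through a neighbor on its new cycle. If both belong to $H$, then all new cycles are intact. The cycles in two faces that share an edge of $H$ remain connected through an endpoint of that edge, unless both endpoints were deleted. This exception affects at most one edge, and the dual of $H$ has no bridge. So all new cycles lie in one component, and every remaining vertex of $H$ is adjacent to one of them. This proves 3-vertex-connectivity.

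Next add a vertex in each face, adjacent to its whole boundary. Every triangle of the resulting maximal plane graph consists of an added vertex and two adjacent vertices of its face. Faces of a 3-vertex-connected plane graph have no chords, so every triangle is a face. A maximal plane graph with more than four vertices and no separating triangle is 4-vertex-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $i=\lceil\sqrt{\log_2\ell}\,\rceil$ and $k=\lfloor\ell^{1/i}\rfloor+1$. Then $\ell<k^i\le2^i\ell$ and $k\le2^{i+1}$. Take a ladder graph with
\[
N=\Bigl\lfloor 20\tbinom{\ell}{2}\big/k^{i-1}\Bigr\rfloor+2
\]
bounded quadrilateral faces, fill each with a copy of $H_i$, and apply Lemma~\ref{lem:augment}. The number of vertices in each resulting graph is
\[
O(N\,13^ik^{i+1})=O(13^ik^2\ell^2+13^ik^{i+1})=\ell^2\,2^{O(\sqrt{\log\ell})}.
\]
In a drawing of either graph on $\ell$ lines, at least $N-1$ copies of $H_i$ would be faithful, with disjoint interiors. By Lemma~\ref{lem:H}, they would surround at least $(N-1)k^{i-1}/20>\binom{\ell}{2}$ crossing pairs, which is impossible.

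For 4-vertex-connected maximal planar graphs, the converse is Felsner's theorem~\cite{Fel}. Given a bipartite planar graph with $n\ge3$ vertices, triangulate it and subdivide each added edge whose ends have the same color. This gives a 2-vertex-connected bipartite plane supergraph with $O(n)$ vertices. By Lemma~\ref{lem:augment} and Felsner's theorem, it can be drawn on $O(\sqrt n)$ lines.
\end{proof}

\section{Drawing cubic graphs on few lines}

Let $G$ be a plane graph of maximum degree three with a Hamiltonian cycle $v_0v_1\dots v_{n-1}$. The other edges, its \emph{chords}, form a matching. Call the chords on one side of the cycle \emph{upper} and those on the other side \emph{lower}, choosing the names so that $v_0$ has no lower chord. We first draw $G-v_0$. A chord $v_sv_t$ with $1\le s<t$ \emph{covers} the vertices $v_{s+1},\dots,v_{t-1}$. By planarity, the index intervals of two chords on the same side are nested or disjoint.

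\begin{lemma}\label{lem:monotone}
Place $v_1,\dots,v_{n-1}$ with strictly increasing $x$-coordinates. Suppose that each upper chord of $G-v_0$ passes strictly above the vertices it covers, and each lower chord passes strictly below them. Then this is a planar drawing of $G-v_0$, and it extends to a planar drawing of $G$.
\end{lemma}

\begin{proof}
The path $v_1\dots v_{n-1}$ is $x$-monotone. Apart from their endpoints, upper chords lie above it and lower chords lie below it. Two chords on the same side either have disjoint $x$-ranges, or one covers both endpoints of the other and passes strictly to one side of it. So there are no crossings.

The neighbors of $v_0$ are $v_1$, $v_{n-1}$, and possibly the other end of an upper chord at $v_0$. None is covered by an upper chord, so the open upward vertical rays from them miss the drawing. We can therefore add $v_0$ at any fixed $x$-coordinate and a sufficiently large height.
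\end{proof}

Our drawing places shallow nests of chords on horizontal lines. It splits the deep nests into chains, and places each chain on two lines that cross between the ends of its chords. For the splitting we use Strahler numbers, much as Eppstein~\cite{Epp} uses heavy paths to draw apex-trees.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Arrange the chords of $G-v_0$ in a forest, in which the parent of a chord is the innermost chord on the same side that covers its endpoints. The \emph{height} of a chord is the number of chords in a longest downward path starting from it. Let $h=\lceil n^{1/3}\rceil$. Call a chord \emph{tall} if its height exceeds $h$, and \emph{short} otherwise.

Let $m$ be the number of leaves in the forest of tall chords. In the forest of all chords, these have disjoint sets of at least $h$ descendants each, so $m\le n/h\le n^{2/3}$. Give each of these leaves \emph{rank} one. Give every other tall chord the maximum rank of its tall children, increased by one if two or more children attain that maximum. The tall chords are partitioned into \emph{runs}, maximal downward paths of equal rank. A chord of rank $i$ has at least $2^{i-1}$ of the $m$ leaves in its subtree, and different runs of equal rank have disjoint subtrees. Hence there are at most $m/2^{i-1}$ runs of rank $i$, and $O(\log n)$ different ranks.

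We first choose the $x$-coordinates. For each run, with innermost chord $v_sv_t$ where $s<t$, insert a marker between $v_s$ and $v_{s+1}$ in the sequence of vertices. Because the chords form a matching, different markers go in different gaps. Let $g_i=2^{\lfloor i/2\rfloor}$. Process the markers from left to right, starting from coordinate zero. Give each marker of rank $i$ the least multiple of $g_i$ that exceeds the previous coordinate. If there are any markers, their coordinates are at most
\[
\sum_{i\ge1}\frac{m}{2^{i-1}}\,2^{i/2}<5m .
\]
Give the vertices any $x$-coordinates that make the whole sequence of vertices and markers strictly increasing.

We next choose the $y$-coordinates. Vertices with no chord in $G-v_0$ go on the line $y=0$. We describe the placement for upper chords, and reflect it in this line for lower chords. The endpoints of a short chord of height $j$ go on the line $y=j$.

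For a run of rank $i$, let $b_i=\lceil\sqrt{5m/g_i}\,\rceil$. The coordinate of its marker can be written as $\alpha+\beta$, where
\[
\alpha\in\{0,g_i,\dots,(b_i-1)g_i\},\qquad
\beta\in\{0,b_ig_i,\dots,(b_i-1)b_ig_i\}.
\]
Place the endpoints of all chords of the run on the V-shaped curve
\[
y=h+i+\varepsilon\max\{x-2\alpha,\;2\beta-x\},
\]
whose corner is at $x=\alpha+\beta$. Here $\varepsilon>0$ is the same for all runs, and is small enough that the vertices of each run of rank $i$ are within $1/3$ of the line $y=h+i$.

We check the hypothesis of Lemma~\ref{lem:monotone} for an upper chord $e$. Lower chords are symmetric. A vertex covered by $e$ either has $y\le0$ or is an endpoint of a proper descendant of $e$. If $e$ is short, these descendants have smaller height and lie below $e$. If $e$ is tall, its descendants that are short or have smaller rank lie below both ends of $e$. Its remaining descendants belong to its run. The ends of $e$ lie on opposite arms of the V for this run, so $e$ passes strictly above every point of the V between them. Thus the lemma gives a drawing of $G$.

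The drawing uses $2h+1$ horizontal lines, one line for $v_0$, and at most $4b_i$ lines for the runs of rank $i$. The numbers $1/\sqrt{g_i}$ have a bounded sum, so the total is $O(h+\sqrt m+\log n)=O(n^{1/3})$.
\end{proof}

\section{Conclusions and open problems}

We have reduced the size of planar graphs that cannot be drawn on $\ell$ lines from $O(\ell^3)$ to $O(\ell^2\log\ell)$. The optimal exponent is two for bipartite planar graphs and for 4-vertex-connected maximal planar graphs. Given Barnette's conjecture, it is three for cubic bipartite 3-vertex-connected planar graphs.

We have not determined whether the factors beyond $\ell^2$ in Theorems~\ref{thm:main} and~\ref{thm:bip} are necessary. The logarithm arises because each level of the recursion has its own nested triangles. Is there a planar graph with $O(\ell^2)$ vertices that cannot be drawn on $\ell$ lines? Our bipartite examples have vertices of high degree. Can their degree be bounded? Finally, can the Hamiltonian cycle be dispensed with in Theorem~\ref{thm:cubic}?

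\end{document}
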